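\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sor}{\mathrm{sor}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Rlminl}{\mathrm{Rlminl}}
\newcommand{\Lrmaxp}{\mathrm{Lrmaxp}}
\newcommand{\Lrmaxl}{\mathrm{Lrmaxl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{Cycles, sorting index and running maxima\\ for restricted permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poznanovi\'c proved that, on the permutations that fit on a Ferrers board, the
sorting index and the cycle minima are distributed like the inversion number
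and the right-to-left minimum letters, jointly with the left-to-right maxima.
We prove this by one short induction, which uses neither matchings nor
permutation codes and in which the board does not appear. When signs are
added, the same inductive step gives a single identity whose specializations
are the product formulas of types $A$, $B$ and $D$, for sorting towards any
permutation on the board.
\end{abstract}

\section{Introduction}

We regard $\sigma\in S_n$ as the word $\sigma(1)\cdots\sigma(n)$ and call
$\sigma(i)$ the letter in place $i$. The number of pairs of letters in which
the larger one comes first is $\inv(\sigma)$. A statistic distributed like
$\inv$ is called Mahonian, and one distributed like the number of cycles is
called Stirling. An example of the second kind is the size of
$\Rlminl(\sigma)$, the set of letters that are smaller than everything to
their right. Bj\"orner and Wachs~\cite{BW} showed that
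\[
\sum_{\sigma\in S_n}q^{\inv(\sigma)}\prod_{k\in\Rlminl(\sigma)}t_k
=\prod_{k=1}^n(t_k+q+\cdots+q^{k-1}).
\]

For the cycles themselves, the role of $\inv$ is played by the sorting index,
studied by Petersen~\cite{Petersen} and Wilson~\cite{Wilson}. Sort $\sigma$ by
exchanging $n$ with the letter in place $n$, then $n-1$ with the letter in
place $n-1$, and so on. If $k$ is in place $l$ when its turn comes, the
exchange costs $k-l$. The total cost is $\sor(\sigma)$. Petersen proved that
$(\inv,|\Rlminl|)$ and $(\sor,|\Cyc|)$ are equidistributed on $S_n$, where
$\Cyc(\sigma)$ consists of the least element of each cycle of $\sigma$.

Poznanovi\'c~\cite{P1} extended this to Ferrers boards. Throughout,
$\rr=(r_1,\dots,r_n)$ is a nondecreasing integer sequence with
$k\le r_k\le n$, and
\[
S_\rr=\{\sigma\in S_n:\sigma(i)\le r_i\text{ for all }i\},\qquad
h_k=|\{i\le k:r_i\ge k\}|.
\]
Let $\Lrmaxl(\sigma)$ be the set of letters that are larger than everything to
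their left, and $\Lrmaxp(\sigma)$ the set of their places. The main theorem
of~\cite{P1} says that $(\inv,\Rlminl,\Lrmaxp)$ and $(\sor,\Cyc,\Lrmaxp)$ are
equidistributed on $S_\rr$, and that
\begin{equation}\label{main}
\sum_{\sigma\in S_\rr}q^{\inv(\sigma)}\prod_{k\in\Rlminl(\sigma)}t_k
=\sum_{\sigma\in S_\rr}q^{\sor(\sigma)}\prod_{k\in\Cyc(\sigma)}t_k
=\prod_{k=1}^n(t_k+q+\cdots+q^{h_k-1}).
\end{equation}
Its proof passes through perfect matchings and weighted Dyck paths.

The simplest earlier proofs that we know use the A-code and the B-code of
Foata and Han~\cite{FH}. Chen, Gong and Guo~\cite{CGG} showed that the
Foata--Han bijection carries $\inv$ to $\sor$ and constructed analogues of it
in types $B$ and $D$. According to the account in~\cite{ELW}, the journal
paper~\cite{P2} applies this bijection to $S_\rr$ and adds $\Lrmaxl$ to both
triples. Eu, Lo and Wong~\cite{ELW} extended the method to colored
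permutations and to further statistics, which we do not consider. In this
approach one shows that the two codes are bijections, expresses each statistic
in terms of a code, and checks compatibility with the board. The
left-to-right maxima must be recovered from both codes; for the signed B-code
this takes an induction with four cases in~\cite{CGG}.

In Section~\ref{perm} we prove the theorem, with $\Lrmaxl$ included, without
expressing any statistic in terms of anything else. We remove the letter $n$
in two ways and observe that the two triples change by the same rule. The
board, $\Lrmaxp$ and $\Lrmaxl$ are all replaced by one statistic, the running
maximum. It needs no case analysis, because neither removal touches the
letters to the left of $n$.

The ingredients are old, and our contribution is only the shorter argument.
The two removals are single steps of the two codes, so unwinding our induction
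gives back the Foata--Han bijection. Insertion of the largest letter also
underlies Petersen's generating functions. We do not claim the remark that the
left-to-right maxima decide whether a permutation fits on a board; to our
recollection it is used in~\cite{ELW} too.

The paper~\cite{P1} also treats sorting towards an arbitrary element of
$S_\rr$, and signed and even-signed permutations. In Section~\ref{signed} we
obtain these results from one identity with a parameter $z$. The values $z=0$,
$z=q$ and $z=1$ give types $A$, $B$ and $D$, so type $D$ needs no construction
of its own. No result from the literature is used in the proofs.

\section{Statistics on permutations}\label{perm}

\subsection{Removing the largest letter}

The running maximum of $\sigma\in S_n$ is the sequence
$\mu(\sigma)=(\mu_1,\dots,\mu_n)$ with
$\mu_i=\max\{\sigma(1),\dots,\sigma(i)\}$.

\begin{theorem}\label{thmA}
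The triples $(\inv,\Rlminl,\mu)$ and $(\sor,\Cyc,\mu)$ are equidistributed on
$S_n$.
\end{theorem}

\begin{proof}
We use induction, starting from the empty word. Fix $l$ and consider the
$\sigma\in S_n$ with $\sigma(l)=n$. Let $\sigma^\flat$ be obtained by deleting
$n$, and $\sigma^\sharp$ by exchanging $n$ with the last letter and then
deleting it. As $\sigma$ varies, each of these words runs once through
$S_{n-1}$. Let $T_l$ be the following operation on triples:
\begin{quote}
add $n-l$ to the number; adjoin $n$ to the set if $l=n$; keep the first $l-1$
terms of the sequence and follow them by $n-l+1$ copies of $n$.
\end{quote}
Then
\begin{align}
(\inv,\Rlminl,\mu)(\sigma)&=T_l\bigl((\inv,\Rlminl,\mu)(\sigma^\flat)\bigr),
\label{flat}\\
(\sor,\Cyc,\mu)(\sigma)&=T_l\bigl((\sor,\Cyc,\mu)(\sigma^\sharp)\bigr).
\label{sharp}
\end{align}
Indeed, $n$ lies in $n-l$ inversions, it is a right-to-left minimum exactly
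when $l=n$, and it has no effect on whether another letter is one. The
exchange is the first step of the sorting and costs $n-l$. Passing to
$\sigma^\sharp$ strikes $n$ out of its cycle, and $n$ is the minimum of that
cycle exactly when $l=n$. Finally, $\sigma$, $\sigma^\flat$ and
$\sigma^\sharp$ have the same first $l-1$ letters.

By induction, the right sides of~\eqref{flat} and~\eqref{sharp} have the same
distribution. Hence so do the left sides, for every $l$.
\end{proof}

\begin{example}
For $\sigma=35142=(1\,3)(2\,5)(4)$ we have $l=2$, $\sigma^\flat=3142$ and
$\sigma^\sharp=3214=(1\,3)(2)(4)$. The two relations read
\begin{align*}
(6,\{1,2\},35555)&=T_2(3,\{1,2\},3344),\\
(5,\{1,2,4\},35555)&=T_2(2,\{1,2,4\},3334).
\end{align*}
\end{example}

\subsection{Connections with restricted permutations}

Call a place $i$ \emph{free} if $r_i=n$. The free places are the last $h_n$
places. Define $\rr'$ by $r'_i=\min(r_i,n-1)$ for $i<n$; the numbers attached
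to it are $h_1,\dots,h_{n-1}$. Note that $\rr$ and $\rr'$ impose the same
conditions on the first $n-h_n$ letters of a permutation, and none on the
others.

\begin{corollary}\label{corA}
The quadruples $(\inv,\Rlminl,\Lrmaxp,\Lrmaxl)$ and
$(\sor,\Cyc,\Lrmaxp,\Lrmaxl)$ are equidistributed on $S_\rr$,
and~\eqref{main} holds.
\end{corollary}

\begin{proof}
The values of $\mu(\sigma)$ form $\Lrmaxl(\sigma)$, and the places where they
first occur form $\Lrmaxp(\sigma)$. Since $\rr$ is nondecreasing,
$\sigma\in S_\rr$ if and only if $\mu_i\le r_i$ for all $i$. So the
equidistribution follows from Theorem~\ref{thmA}.

Next, $\sigma\in S_\rr$ if and only if the place $l$ of $n$ is free and
$\sigma^\flat\in S_{\rr'}$. By~\eqref{flat}, the first sum in~\eqref{main} is
therefore $t_n+q+\cdots+q^{h_n-1}$ times the corresponding sum for $\rr'$.
\end{proof}

This completes the proof of the main theorem. To compare notation
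with~\cite{P1}, let $D(\rr)$ be the Dyck path that has $r_i$ rises before its
$i$-th fall. Its $k$-th rise ends at height $h_k$, and its $i$-th fall starts
at height $r_i-i+1$. Each level is crossed equally often in both directions,
so when all $t_k$ equal $t$ the product in~\eqref{main} is also
$\prod_i(t+q+\cdots+q^{r_i-i})$.

\section{Signed permutations}\label{signed}

An element $\sigma\in B_n$ is a word $\sigma(1)\cdots\sigma(n)$ whose absolute
values form a permutation $|\sigma|\in S_n$. We write $\bar i=-i$, put
$\sigma(\bar i)=-\sigma(i)$, and compose from right to left. Let $N(\sigma)$
be the number of negative entries, and let
\[
B_\rr=\{\sigma\in B_n:|\sigma|\in S_\rr\},\qquad
D_\rr=\{\sigma\in B_\rr:N(\sigma)\text{ is even}\}.
\]
We use $[j]_q=1+q+\cdots+q^{j-1}$, with $[0]_q=0$, and $\chi(P)$ is $1$ or $0$
according as $P$ is true or false.

\subsection{Sorting towards a fixed permutation}

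For every $\sigma\in B_n$ put
\[
\inv_D(\sigma)=|\{i<j:\sigma(i)>\sigma(j)\}|+|\{i<j:-\sigma(i)>\sigma(j)\}|,
\]
and $\inv_B=\inv_D+N$. A pair $i<j$ contributes to $\inv_D$ as follows:
\begin{equation}\label{pair}
1\ \text{ if }|\sigma(i)|>|\sigma(j)|,\qquad
2\chi(\sigma(j)<0)\ \text{ if }|\sigma(i)|<|\sigma(j)|.
\end{equation}
Split $\Rlminl(|\sigma|)$ into $\Rlminl^+(\sigma)$ and $\Rlminl^-(\sigma)$
according to the signs of these letters in $\sigma$. The sign of a cycle $C$
of $|\sigma|$ is the product of the signs of $\sigma(j)$, $j\in C$, and it
splits $\Cyc(|\sigma|)$ into $\Cyc^+(\sigma)$ and $\Cyc^-(\sigma)$.
In~\cite{P1} the sets $\Rlminl^+$, $\Cyc^+$, $\Cyc^-$ are called
$\mathrm{Prlminl}$, $\Cyc_0$, $\Cyc_1$. The $i$-th term of $\mu(\sigma)$ is now
the entry of largest absolute value among $\sigma(1),\dots,\sigma(i)$.

Fix $\beta\in S_\rr$. Following~\cite{P1}, we turn $\sigma\in B_\rr$ into
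$\beta$ in steps $k=n,\dots,1$. Before step $k$, the current word lies in
$B_\rr$ and agrees with $\beta$ wherever $\beta(i)>k$. Suppose that it has the
entry $\epsilon_kk$ in place $l$, where $\epsilon_k=\pm1$, and let
$m=\beta^{-1}(k)$. Both $l$ and $m$ belong to
\[
L_k=\{i:r_i\ge k,\ \beta(i)\le k\}.
\]
Step $k$ writes $k$ in place $m$ and, if $l\ne m$, writes $\epsilon_k$ times
the displaced entry in place $l$. That entry is less than $k$ in absolute
value, so the word stays in $B_\rr$.

Let $d_k$ be the number of moves needed to get from $l$ to $m$ when $L_k$ is
traversed cyclically in increasing order. The cost of the step is $d_k$ if
$\epsilon_k=1$, and $2k-2-d_k$ if $\epsilon_k=-1$. Let $\sor_D(\sigma,\beta)$
be the total cost, let $\nu(\sigma,\beta)$ be the number of $k$ with
$\epsilon_k=-1$, and put $\sor_B=\sor_D+\nu$. For $\sigma\in S_\rr$ the two
indices coincide and we write $\sor(\sigma,\beta)$. These are the relative
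sorting indices of~\cite{P1}, where $d_k$ is written out separately for
$l\le m$ and $l>m$.

If $\beta=\id$, then $d_k=k-l$, and step $k$ applies the signed transposition
$(i\;k)$ with $i=\epsilon_kl$. It adds $k-i-2\chi(i<0)$ to $\sor_D$ and
$k-i-\chi(i<0)$ to $\sor_B$. So we recover Petersen's indices $\sor_D(\sigma)$
and $\sor_B(\sigma)$, which do not depend on $\rr$.\footnote{To keep the word
even-signed, one may also change the sign in place $1$ whenever $(\bar k\;k)$
is applied. The words that follow are then altered at most in the sign of
their first entry. This does not affect $\sor_D$, because $i=1$ and $i=-1$ both
cost $k-1$.}

We collect the statistics in two monomials:
\begin{align*}
I(\sigma)&=q^{\inv_D(\sigma)}z^{N(\sigma)}
\prod_{k\in\Rlminl^+(\sigma)}t_k\prod_{k\in\Rlminl^-(\sigma)}s_k,\\
J(\sigma,\beta)&=q^{\sor_D(\sigma,\beta)}z^{\nu(\sigma,\beta)}
\prod_{k\in\Cyc^+(\sigma\beta^{-1})}t_k\prod_{k\in\Cyc^-(\sigma\beta^{-1})}s_k.
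\end{align*}
Let $\sigma^\flat$ be $\sigma$ with $\pm n$ deleted, and let $\sigma^\sharp$ be
obtained by performing step $n$ and then deleting $n$. Put
\[
W(d,1)=q^{d}\,t_n^{\chi(d=0)},\qquad W(d,-1)=z\,q^{2n-2-d}\,s_n^{\chi(d=0)}.
\]

\begin{lemma}\label{step}
Let $m=\beta^{-1}(n)$, and fix a free place $l$ and a sign $\epsilon$. Both
$\sigma\mapsto\sigma^\flat$ and $\sigma\mapsto\sigma^\sharp$ are bijections
from $\{\sigma\in B_\rr:\sigma(l)=\epsilon n\}$ onto $B_{\rr'}$, and
\[
I(\sigma)=W(n-l,\epsilon)\,I(\sigma^\flat),\qquad
J(\sigma,\beta)=W\bigl((m-l)\bmod h_n,\epsilon\bigr)\,
J(\sigma^\sharp,\beta^\flat),
\]
where the last factor is computed for $\rr'$.
\end{lemma}

\begin{proof}
Given $l$, $m$ and $\epsilon$, both operations can be undone on any element of
$B_{n-1}$. As $l$ and $m$ are free, neither operation changes the first
$n-h_n$ entries, which are the only restricted ones. This proves the first
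claim. Likewise $\beta^\flat\in S_{\rr'}$.

By~\eqref{pair}, the pairs involving $\epsilon n$ contribute $n-l$ to $\inv_D$
if $\epsilon=1$, and $n-l+2(l-1)=2n-2-(n-l)$ if $\epsilon=-1$. Right-to-left
minima behave as in Theorem~\ref{thmA}. This gives the formula for $I$.

The set $L_n$ consists of the free places, so $d_n=(m-l)\bmod h_n$. The place
$m$ lies in no $L_k$ with $k<n$, so the remaining steps are those that sort
$\sigma^\sharp$ to $\beta^\flat$, with the same signs and costs. The signed
permutation $\sigma\beta^{-1}$ sends $\beta(i)$ to $\sigma(i)$. If $l=m$, that
is, if $d_n=0$, it has the cycle $\{n\}$ of sign $\epsilon$, and passing to
$\sigma^\sharp(\beta^\flat)^{-1}$ removes this cycle. If $l\ne m$, the passage
replaces $\beta(l)\mapsto\epsilon n$ and $n\mapsto\sigma(m)$ by
$\beta(l)\mapsto\epsilon\sigma(m)$, which keeps the minimum and the sign of
every cycle. This gives the formula for $J$.
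\end{proof}

\begin{theorem}\label{thmB}
For every $\beta\in S_\rr$,
\begin{equation}\label{master}
\begin{split}
\sum_{\sigma\in B_\rr}I(\sigma)&=\sum_{\sigma\in B_\rr}J(\sigma,\beta)\\
&=\prod_{k=1}^n\Bigl(t_k+(q+zq^{2k-1-h_k})[h_k-1]_q+zq^{2k-2}s_k\Bigr).
\end{split}
\end{equation}
Moreover, the pairs $(I(\sigma),\mu(\sigma))$ and
$(J(\sigma,\id),\mu(\sigma))$ are equidistributed on $B_\rr$.
\end{theorem}

\begin{proof}
As $l$ runs through the free places, each of $n-l$ and $(m-l)\bmod h_n$ runs
through $0,\dots,h_n-1$. By Lemma~\ref{step}, each sum is therefore
$\sum_{d=0}^{h_n-1}(W(d,1)+W(d,-1))$ times a sum of the same kind for $\rr'$.
This multiplier is the $n$-th factor of the product, and~\eqref{master}
follows by induction.

If $\beta=\id$, then $m=n$, $\beta^\flat=\id$, and the two weights $W$ in the
lemma are equal. Also, $\mu(\sigma)$ consists of the first $l-1$ terms of
$\mu(\sigma^\flat)$, or equally of $\mu(\sigma^\sharp)$, followed by copies of
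$\epsilon n$. So the last claim follows by induction for each $l$ and
$\epsilon$.
\end{proof}

\subsection{Types $A$ and $B$}

Each of the conditions $N(\sigma)=0$ and $\nu(\sigma,\beta)=0$ says that
$\sigma$ has no negative entry, since a step with $\epsilon_k=1$ changes no
sign. Setting $z=0$ and $z=q$ in~\eqref{master} thus gives the next two
statements.

\begin{corollary}
For every $\beta\in S_\rr$,
\[
\sum_{\sigma\in S_\rr}q^{\sor(\sigma,\beta)}
\prod_{k\in\Cyc(\sigma\beta^{-1})}t_k
=\prod_{k=1}^n(t_k+q+\cdots+q^{h_k-1}).
\]
\end{corollary}

\begin{corollary}\label{corB}
For every $\beta\in S_\rr$, the triples
\[
(\inv_B,\Rlminl^+,\Rlminl^-)(\sigma)\quad\text{and}\quad
\bigl(\sor_B(\sigma,\beta),\Cyc^+(\sigma\beta^{-1}),
\Cyc^-(\sigma\beta^{-1})\bigr)
\]
have the same generating function over $B_\rr$, namely
\[
\prod_{k=1}^n\Bigl(t_k+(q+q^{2k-h_k})[h_k-1]_q+q^{2k-1}s_k\Bigr).
\]
\end{corollary}

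Petersen's statistic $\mathrm{nmin}_B$ counts the entries that are negative or
exceed the absolute value of a later entry, so it equals $n-|\Rlminl^+|$. The
reflection length $\ell'_B(\pi)$ of $\pi\in B_n$ is well known to be
$n-|\Cyc^+(\pi)|$. Indeed, by the proof of Lemma~\ref{step}, sorting $\pi$ to
$\id$ uses one reflection for each $k\notin\Cyc^+(\pi)$. Fewer cannot suffice,
because the fixed space of $\pi$ in $\mathbb R^n$ has dimension
$|\Cyc^+(\pi)|$. Putting $s_k=1$, $t_k=1/t$ in Corollary~\ref{corB} and
multiplying by $t^n$, we obtain
\begin{align*}
\sum_{\sigma\in B_\rr}q^{\inv_B(\sigma)}t^{\mathrm{nmin}_B(\sigma)}
&=\sum_{\sigma\in B_\rr}q^{\sor_B(\sigma,\beta)}t^{\ell'_B(\sigma\beta^{-1})}\\
&=\prod_{k=1}^n\bigl(1+tq[h_k-1]_q+tq^{2k-h_k}[h_k]_q\bigr).
\end{align*}

\subsection{Type $D$}

\begin{corollary}\label{corD}
Let $n\ge1$, and set $z=t_1=s_1=1$ in $I$ and $J$. For every $\beta\in S_\rr$,
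\[
\sum_{\sigma\in D_\rr}I(\sigma)=\sum_{\sigma\in D_\rr}J(\sigma,\beta)
=\prod_{k=2}^n\Bigl(t_k+(q+q^{2k-1-h_k})[h_k-1]_q+q^{2k-2}s_k\Bigr).
\]
For $\beta=\id$ the equidistribution holds jointly with $\mu$, provided that
$\bar1$ is identified with $1$ in $\mu$.
\end{corollary}

\begin{proof}
Changing the sign of the letter $1$ is an involution that exchanges $D_\rr$
with its complement in $B_\rr$. It preserves $\inv_D$ by~\eqref{pair}. It
preserves $\sor_D(\cdot,\beta)$, because it commutes with the steps $k\ge2$
without changing their costs, and step $1$ always costs $0$. In $\Rlminl^\pm$,
$\Cyc^\pm$ and $\mu$ it affects only the letter $1$. Hence each distribution on
$D_\rr$ is half of the one on $B_\rr$, and we apply Theorem~\ref{thmB}. The
factor $k=1$ of~\eqref{master} is $2$.
\end{proof}

In the first arXiv version of~\cite{P1}, this formula is printed with the
exponent $\sor_D(\sigma\beta^{-1})$. It must be read as the relative index
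$\sor_D(\sigma,\beta)$, which is what the argument there provides. For example,
take $\rr=(2,3,3)$, $\beta=213$ and all $t_k=s_k=1$. The coefficient of $q$ in
the product is $3$. But the even-signed permutations $\pi$ with
$\sor_D(\pi)=1$ are $213$, $\bar2\bar13$ and $132$, and for the last one
$\pi\beta=312\notin D_\rr$.

\subsection{Connections with matchings}

We finish by recovering the bijective statements about matchings from
Sections~2.2 and~3.2 of~\cite{P1}.

\begin{corollary}\label{corM}
For every $\beta\in S_\rr$, the map $\sigma\mapsto(d_k,\epsilon_k)_{k=1}^n$ is
a bijection from $B_\rr$ onto $\prod_k(\{0,\dots,h_k-1\}\times\{\pm1\})$, and
\[
\Cyc^\pm(\sigma\beta^{-1})=\{k:d_k=0,\ \epsilon_k=\pm1\}.
\]
If $\beta=\id$ and $\sigma\in S_\rr$, then $\Lrmaxp(\sigma)$ is the set of
strict right-to-left minimum letters of the word $(1-d_1,\dots,n-d_n)$.
\end{corollary}

\begin{proof}
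The first two claims follow by iterating Lemma~\ref{step}. For the third, the
word ends in $l=\sigma^{-1}(n)$. Both sets therefore arise from the
corresponding sets for $\sigma^\sharp$ by discarding the elements that are at
least $l$ and then adjoining $l$.
\end{proof}

In a matching of type $D(\rr)$, the $i$-th closer lies to the right of the
$k$-th opener exactly when $r_i\ge k$. As in~\cite{P1}, we may thus identify
$\sigma\in B_\rr$ with the bicolored matching that joins the $i$-th closer to
the $|\sigma(i)|$-th opener, by a blue arc if $\sigma(i)<0$. If $M$ and $M_0$
correspond to $\sigma$ and $\beta$, then the sorting index of $M$ with respect
to $M_0$ is $\sor_B(\sigma,\beta)$, and the cycles of $M\cup M_0$ are those of
$\sigma\beta^{-1}$. When there are no blue arcs, nestings are inversions, and
the sets $\mathrm{Long}$ and $\mathrm{Short}$ of~\cite{P1} are $\Rlminl$ and
$\Lrmaxp$. Put $w_k=d_k+1$ if $\epsilon_k=1$, and $w_k=h_k-d_k$ otherwise.
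Corollary~\ref{corM} then gives bijections with all the properties stated
in~\cite{P1} for $\phi_1$ and $\phi_2$.

\end{document}
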